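# Two local moves for triple-crossing diagrams, and a Reidemeister theorem for every multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known analogues of Reidemeister's theorem for triple-crossing diagrams use moves involving arbitrarily many crossings. We prove that two local moves suffice, each with at most two crossings on a side. They classify all oriented links, including split links, and the bound of two crossings is optimal. We deduce a finite complete set of local moves on $n$-crossing diagrams for every $n$, with at most six crossings on a side. The main tool is a Reidemeister theorem for classical diagrams whose Alexander numbering takes only four values.

## 1. Introduction

Diagrams are nonempty, lie on the oriented sphere $S^2$, and are considered up to isotopy. An *$n$-diagram* is a link diagram in which exactly $n$ pairwise transverse branches, ordered by height, pass through each crossing. Every link has an $n$-diagram for each $n\ge2$ [A, AHP].

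A *shading* labels the faces $0$ and $1$ so that the two sides of every edge differ. Each diagram has exactly two shadings. If $n$ is odd, directing every edge so that $1$ is on its left orients the link. These are the *natural orientations* of [AHP].

A *local move* is a pair of tangle diagrams in a disc that represent the same tangle relative to the boundary. It may be applied in either direction, whatever lies outside the disc, and it leaves the shading outside the disc unchanged. Its *size* is the larger of the numbers of crossings on its two sides.

### Previous results

The main theorem of Adams, Hoste and Palmer [AHP, Theorem 3] is the following. Two 3-diagrams are related by 1-moves, 2-moves, basepoint moves, band moves and trivial pass moves if and only if their natural orientations define the same oriented link, up to reversal of maximal nonsplit sublinks.

Jabłonowski and Trojanowski [JT] replaced the first four types by two mirror-image families $J_R$ and $J_R'$, keeping the trivial pass move for split links. Jabłonowski [J] gave a version for oriented knots.

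None of these lists is a finite list of local moves. The basepoint, band and $J$-moves require an arc that is highest (or lowest) at every crossing along it, and the number of those crossings is unbounded. A trivial pass move can jump over an arbitrarily large subdiagram. To our knowledge, no finite complete set of local moves was known for any $n\ge3$, and no complete set of moves had been given for any fixed $n\ge4$.

### The two moves

**Loop move.** The curve $t\mapsto(t^2-1,\,t^3-t)$ and the line $x=0$ form a triple crossing with a monogon. Suppose that the line lies above both branches of the curve, or below both. Replace the curve by an embedded arc in $x>0$ with the same ends, so that no crossing remains.

**Flip.** In the disc $x^2+y^2\le3$, take four strands at any four distinct constant heights. Change them as follows, keeping their heights and endpoints.

| | strand 1 | strand 2 | strand 3 | strand 4 |
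|---|---|---|---|---|
| before | $y=x^2-1$ | $y=1-x^2$ | $x=1$ | $x=-1$ |
| after | $y=1$ | $y=-1$ | $x=y^2-1$ | $x=1-y^2$ |

Each side of a flip consists of two triple crossings joined by a bigon.

The loop move is the 1-move of [AHP] with its height variants. If heights are forgotten, the two moves are D. Thurston's $1\to0$ and $2\leftrightarrow2$ moves on triple-point curve diagrams [T].

### New results

**Theorem A.** *Two shaded 3-diagrams represent the same oriented link if and only if they are related by loop moves and flips. Neither type of move can be omitted, and no set of local moves of size at most one suffices.*

Thus two unshaded 3-diagrams are related by these moves exactly when their natural orientations define the same oriented link up to reversing all components. In particular, any two 3-diagrams of a knot are so related. The first four moves of [AHP] preserve the naturally oriented link, so each is a composite of loop moves and flips. The trivial pass move is needed only if one wants to change the oriented link by reversing a split sublink.

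**Theorem B.** *For every $n\ge3$ there is an explicit finite set $\mathcal M_n$ of local moves on $n$-diagrams with the following properties.*

1. *If $n$ is odd, the moves have size at most $4$. Two shaded $n$-diagrams are related by them if and only if they represent the same oriented link.*
2. *If $n$ is even, the moves have size at most $6$. Two $n$-diagrams are related by them if and only if they represent the same unoriented link.*

A *numbered diagram* is an oriented 2-diagram with an Alexander numbering. This is an integer-valued function $\nu$ on the faces that is one greater on the left of each edge than on its right. It exists and is unique up to an additive constant. A Reidemeister move keeps the numbers outside its disc.

**Theorem C.** *Let $I$ be a set of at least four consecutive integers. Two numbered diagrams of the same oriented link, both with values in $I$, are related by Reidemeister moves through numbered diagrams with values in $I$. This fails for three consecutive integers.*

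The only substantial result of knot theory that we use is Reidemeister's theorem: two oriented 2-diagrams represent the same oriented link if and only if they are related by the oriented moves R1, R2 and R3.

Section 2 proves Theorem C. Sections 3 and 4 convert diagrams with values in $\{-1,0,1,2\}$ into 3-diagrams and prove Theorem A. Section 5 deduces Theorem B. The sharpness statements are proved in Section 6.

## 2. Reidemeister moves with four Alexander numbers

The values around a crossing are $i+1,i,i-1,i$ for some $i$. The values in the disc of a Reidemeister move are as follows, where $\epsilon=\pm1$.

- **R1.** An arc separates values $i$ and $i+\epsilon$. A kink protruding into the region of value $i$ has a monogon of value $i-\epsilon$.
- **Antiparallel R2.** Two disjoint arcs separate values $i,\ i+\epsilon,\ i$. The move cuts the middle region in two and creates a bigon of value $i-\epsilon$.
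- **Parallel R2.** Two disjoint arcs separate values $i+1,\ i,\ i-1$. The new bigon has value $i$.
- **Cyclic R3** (the triangle is coherently oriented). The six outer regions alternate between $i$ and $i+1$. The triangle has value $i-1$ on one side of the move and $i+2$ on the other.
- **Noncyclic R3.** The outer values are $i-1,i,i+1,i+2,i+1,i$. The triangle has value $i$ on one side and $i+1$ on the other.

This list gives the following fact.

> $(*)$ Let $b$ be the largest value occurring in the disc on either side of a move. Then all values in the disc are at least $b-3$. On the side with fewer crossings (either side for R3), at most one region of the disc has value $b$.

Call a diagram *cellular* if its projection is connected and has at least one crossing. Every face is then an open disc with at least one corner.

**Lemma 1.** *If $d$ is cellular and $\nu\le b$, the closures of the faces of value $b$ are disjoint closed discs. Every other face touching one of them has value $b-1$ or $b-2$.*

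*Proof.* The value $b$ occurs on at most one side of an edge, and in at most one corner at a crossing. So no such face touches itself or another such face. The last assertion follows from the values around a crossing. ∎

### Patches

Let $U\subset S^2$ be a closed disc whose boundary meets $d$, is transverse to $d$, and misses the crossings. Near one intersection point, make a small jog in $\partial U$ so that it runs along a short arc $h$ of $d$. The two directions of the jog put $U$ on opposite sides of $h$. Choose the one that puts $U$ on the left. We call $U$, together with $h$, a *patch*.

Form $d[U]$ by replacing $h$ with the rest of $\partial U$, passing over everything it meets. The function $\nu-1_U$ is a numbering of $d[U]$, where $1_U$ is the indicator function. Patches with disjoint boundaries can be applied in either order, with the same result. This rerouting is in the spirit of the crossing-circle construction of [A, AHP].

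**Lemma 2.** *There is a sequence of Reidemeister moves from $d$ to $d[U]$ in which every numbering lies pointwise between $\nu-1_U$ and $\nu$. If $d$ is cellular, so is every diagram in the sequence.*

*Proof.* Lift $U\setminus h$ above the link. This gives an embedded disc meeting the link only in $h$. Sweep $h$ generically across this disc, keeping its ends fixed, so that the swept regions $U_t\subset U$ increase. The result is a sequence of Reidemeister moves, and the numbering at time $t$ is $\nu-1_{U_t}$. Each diagram contains $d\setminus h$ and a path joining the ends of $h$, so cellularity is preserved. ∎

The next lemma is folklore apart from the numberings.

**Lemma 3.** *Two cellular numbered diagrams of the same oriented link are related by Reidemeister moves through cellular numbered diagrams.*

*Proof.* First ignore cellularity. Reidemeister's theorem gives a sequence ending at the desired diagram, with its numbering possibly shifted by a constant. To correct the shift, take a patch $U$ that is the complement of a small disc meeting $d$ in one arc. Then $d[U]$ is $d$ with a kink, and removing the kink gives $(d,\nu-1)$. So every shift can be realized by moves.

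Now let $d$ be any numbered diagram. A *finger* is an embedded arc $\gamma$ in general position that starts on an edge, ends in a face, and crosses every link component. Push a thin tongue of the initial edge along $\gamma$, over everything. The result $d^\gamma$ is cellular. It is obtained from $d$ by crossing-increasing R2 moves, and such moves preserve cellularity.

Given two fingers $\gamma,\delta$ in general position, push both, with $\delta$ above $\gamma$. The result is obtained from each of $d^\gamma$ and $d^\delta$ by crossing-increasing R2 moves. Hence the class of $d^\gamma$ under moves through cellular diagrams is independent of $\gamma$. If $d$ is cellular, this class contains $d$.

If $d$ and $d'$ differ by a move in a disc $E$, choose $\gamma$ outside $E$. This is possible because every component leaves $E$. Then $d^\gamma$ and $(d')^\gamma$ differ by the same move. So the class is constant along any sequence of Reidemeister moves. ∎

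**Proposition 4.** *Let $I$ consist of at least four consecutive integers. Two cellular numbered diagrams of the same oriented link with values in $I$ are related by Reidemeister moves through cellular numbered diagrams with values in $I$.*

*Proof.* We may assume that $I$ is finite. Take a sequence from Lemma 3, and let $[a,b]$ be the smallest interval containing $I$ and all values in the sequence. Suppose that $b>\max I$. Then
$$a\le b-4 .$$
We construct a cellular sequence with the same ends and with values in $[a,b-1]$. Reversing orientations and negating numberings gives the corresponding step when $a<\min I$. The proposition then follows by induction.

Write $d\approx d'$ if $d$ and $d'$ are related through cellular diagrams with values in $[a,b-1]$. Call a face of value $b$ a *top face*. A *cover* of a diagram $d$ in the sequence is a finite family $\mathcal U$ of disjoint patches such that

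- their interiors contain the closures of all top faces, and
- $\nu\ge b-3$ on every patch.

Applying all these patches gives a cellular diagram $d[\mathcal U]$ with values in $[a,b-1]$.

By Lemma 1, sufficiently thin neighbourhoods of the closed top faces form a cover. Their boundaries meet $d$ because two edges lead away from each corner. We call such a cover *thin*. On its patches, $\nu\ge b-2$.

*Claim 1. If $\mathcal U$ and $\mathcal U'$ are covers of $d$, then $d[\mathcal U]\approx d[\mathcal U']$.*

Choose a thin cover $\mathcal V$ lying in the interior of both covers. The boundaries in $\mathcal U$ and $\mathcal V$ are disjoint, so $d[\mathcal U][\mathcal V]=d[\mathcal V][\mathcal U]$. The numbering of this diagram is $\nu-1_{\mathcal U}-1_{\mathcal V}$. It is at least $(b-2)-2$ on $\mathcal V$, at least $(b-3)-1$ on the rest of $\mathcal U$, and unchanged elsewhere. So it is at least $a$ everywhere. Lemma 2 now gives
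$$d[\mathcal U]\approx d[\mathcal U][\mathcal V]\approx d[\mathcal V].$$
The same holds for $\mathcal U'$, which proves Claim 1.

*Claim 2. Consecutive diagrams $d,d'$, differing by a move in a disc $E$, have a common cover whose boundaries miss $E$.*

If the value $b$ occurs in $E$ on neither side, take a thin cover disjoint from $E$.

Otherwise, let $Z$ be the union of $E$ and the closed top faces. This set is the same for $d$ and $d'$. Assume that $d$ has no more crossings than $d'$. By $(*)$, $E$ meets at most one closed top face $\bar f$ of $d$, and meets it in a disc. So each component of $Z$ is contractible, and a thin regular neighbourhood of $Z$ is a union of disjoint discs. By $(*)$ and Lemma 1, both numberings are at least $b-3$ on these discs.

It remains to check that the boundary of the disc containing $E$ meets $d$. This is clear if $E$ meets no top face of $d$, or if $f$ has a corner outside $E$. In the remaining case $d$ has a crossing in $E$, so the move is R3. Then at most two of the six ends leaving $E$ run along $f$, and the others cross the boundary. This proves Claim 2.

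For the cover in Claim 2, $d[\mathcal U]$ and $d'[\mathcal U]$ differ by the original move in $E$. Hence $d[\mathcal U]\approx d'[\mathcal U]$. The first and last diagrams of the sequence have the empty family as a cover. Claim 1 joins all these equivalences into the required sequence. ∎

**Proof of the first assertion of Theorem C.** By Proposition 4, it suffices to make a diagram cellular while keeping its values in $I$. A single embedded circle can be given a kink on a suitable side.

If the diagram is disconnected, choose edges $e,e'$ of different connected pieces bordering a common face, say of value $i$. If the values beyond $e$ and $e'$ differ, join the edges by a parallel R2 move, which creates no new value.

If both values are $i+\epsilon$, an R2 move creates the value $i+2\epsilon$. Use it if this value is in $I$. If not, then $i-\epsilon\in I$. In that case put a kink on $e$ protruding into the face, and join the kink to $e'$ by a parallel R2 move. Repeat until the diagram is connected. ∎

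## 3. Triple-crossing tangles from polygons

In this section, tangle diagrams have only triple crossings. They are considered up to isotopy, loop moves and flips inside their disc.

Let $w$ be a cyclic word of length $k\ge1$ in the letters $+$ and $-$. Write $\bar\epsilon$ for the letter opposite to $\epsilon$. A *box* for $w$ is a disc whose boundary is divided by $k$ vertices into $k$ sides, labelled counterclockwise by $w$. Each side carries two marked points. To *cap* a side is to join its two marked points by a small arc outside the box.

We will define a tangle class $P(w)$ with ends at the marked points.

### Good words

Call $w$ *good* if $k\ge3$ and both letters occur. A total order on the vertices is *compatible* if, for every side running counterclockwise from $u$ to $v$, we have $u>v$ when its label is $+$ and $u<v$ when its label is $-$. For a good word these conditions contain no cycle, so compatible orders exist.

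Realize the box as a convex polygon with the marked points trisecting the sides. Choose a triangulation by diagonals and a compatible order. In each triangle, draw the three segments through the centroid parallel to the sides.

The segment parallel to the side opposite a vertex $u$ ends on the two sides at $u$, at the trisection points farther from $u$. So the segments associated with $u$ join to form an embedded arc $s_u$. Give the arcs $s_u$ constant heights according to the chosen order. This is a tangle diagram with one triple crossing in each triangle. Without heights, it is a form of the familiar strand diagram of a triangulation; compare [S].

**Lemma 5.** *The class $P(w)$ of this diagram is independent of the triangulation and of the compatible order.*

*Proof.* Fix the order. Consider a quadrilateral $u,v,u',v'$ with diagonal $uu'$. The arcs $s_u,s_{u'}$ pass through both of its triple points, and $s_v,s_{v'}$ pass through one each. Exchanging the diagonal exchanges these roles, which is exactly a flip. All triangulations of a convex polygon are related by diagonal exchanges, so the triangulation does not matter.

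If two compatible orders differ, some pair $u,v$ is consecutive in the first and oppositely ordered in the second. This pair is not joined by a side. Transposing it in the first order therefore preserves compatibility, and it reduces the number of disagreements. So it suffices to treat one such transposition. Choose a triangulation not containing the diagonal $uv$. Then $s_u$ and $s_v$ are disjoint, and the two orders give the same diagram. ∎

We use the loop move in two ways. Take a triangle $u,v,v'$ in which $u$ is highest or lowest.

**(a)** Cap the side $vv'$. A loop move then leaves a *band*, meaning two disjoint crossingless arcs, from the side $uv$ to the side $uv'$.

**(b)** Instead, join the two marked points nearest $u$ by an arc around $u$. A loop move then leaves $s_u$ and a disjoint crossingless arc joining the two marked points of $vv'$.

In both cases the added arc joins adjacent ends of $s_v$ and $s_{v'}$ to form a monogon, and $s_u$ lies above both or below both. So the loop move applies.

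**Lemma 6.** *Let $w$ be good and let $w'$ be obtained by inserting letters into $w$. Capping the inserted sides of $P(w')$ gives $P(w)$.*

*Proof.* It suffices to insert one letter. This splits a vertex into two vertices $v,v'$. In a compatible order for $w$, replace the old vertex by the consecutive pair $v,v'$, ordered as the new letter requires.

Let $u$ be the other neighbour of $v'$, and choose a triangulation containing the triangle $u,v,v'$. By (a), this triangle becomes a band when $vv'$ is capped. The rest of the polygon represents $P(w)$. ∎

### Arbitrary words

For any nonempty $w$, insert letters to obtain a good word $w'$. Define $P(w)$ to be $P(w')$ with the inserted sides capped. Two choices of $w'$ have a common enlargement: at each vertex of $w$, insert both strings, one after the other. By Lemma 6, $P(w)$ is well defined and agrees with the earlier definition for good words.

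**Proposition 7.** *The following rules hold. Here $x$ and $y$ denote words.*

- **(P1)** *Inserting letters into $w$ and capping the inserted sides does not change $P(w)$.*
- **(P2)** *If $xy$ is nonempty, gluing $P(x\epsilon)$ to $P(\bar\epsilon y)$ along the displayed sides $\epsilon$ and $\bar\epsilon$ gives $P(xy)$.*
- **(P3)** *$P(+-)$ is a band between its two sides. Each of $P(+)$ and $P(-)$ is a crossingless arc.*
- **(P4)** *Let $x$ be nonempty. In $P(x\epsilon\bar\epsilon)$, join the two marked points nearest the vertex between the last two sides. The result is $P(x)$ together with a disjoint crossingless arc joining the other two marked points of those sides.*

*Proof.* (P1) follows from the definition and its independence of choices.

For (P2), we may use (P1) to insert capped sides into $x$ and $y$. So assume that $x\epsilon$ and $\bar\epsilon y$ are good. The glued side is traversed in opposite directions in the two boxes and has opposite labels. Compatible orders on the two boxes therefore agree on the two shared vertices, and they extend to a common total order. This order and the union of the two triangulations represent $P(xy)$.

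For (P3), $P(+-)$ is $P(+-+)$ with the last side capped. The vertex opposite that side is lowest, so (a) gives a band. By (P1), capping either end of this band gives $P(+)$ or $P(-)$.

For (P4), use (P2) to write $P(x\epsilon\bar\epsilon)$ as $P(x+)$ glued to the triangle $P(-\,\epsilon\,\bar\epsilon)$. The vertex between $\epsilon$ and $\bar\epsilon$ is highest or lowest in that triangle. By (b), the triangle becomes the required disjoint arc together with a cap on the last side of $P(x+)$. Now apply (P1). ∎

## 4. Loop moves and flips suffice

Let $\mathcal C$ be the set of cellular numbered diagrams with values in $\{-1,0,1,2\}$. Call a face *extreme* if its value is $-1$ or $2$. Every crossing has exactly one extreme corner, and every edge has at most one extreme side. So the closed extreme faces are disjoint discs that together contain all crossings.

Let $f$ be an extreme face. Make a thin disc neighbourhood of $\bar f$ into a box by putting one vertex alongside each edge of $f$. Each side of the box corresponds to a corner of $f$. Its marked points lie on the two edges leading away from that corner.

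Travel counterclockwise around $f$. Label a corner $+$ if the branch on which we arrive passes over the branch on which we leave, and $-$ otherwise. This gives a word $w_f$.

For $d\in\mathcal C$, replace the contents of each box by $P(w_f)$. Outside the boxes the numbering takes only the values $0$ and $1$, and it extends to a shading of the resulting 3-diagram. Let $\Phi(d)$ be the class of this shaded 3-diagram under loop moves and flips.

The strand along the edge of $f$ at a vertex $u$ has the same endpoints as $s_u$. This gives:

> $(**)$ If $f$ is a triangle whose three strands are totally ordered by height, then $P(w_f)$ is the triple crossing obtained by shrinking $f$ to a point.

**Proposition 8.** *If $d,d'\in\mathcal C$ differ by a Reidemeister move, then $\Phi(d)=\Phi(d')$.*

*Proof.* For R1 and R2, let $d'$ be the side with more crossings. These moves involve three consecutive values. Exactly one of them is extreme, and it is not the middle one.

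*R1.* If the monogon is extreme, (P3) replaces the kink by a crossingless arc. Otherwise the corner opposite the monogon is extreme. Then an extreme face of $d$ gains one corner, and the edge of the monogon caps the new side of its box. Apply (P1).

*Antiparallel R2.* If the bigon is extreme, its word is $+-$, because the same strand is on top at both corners. By (P3) it is replaced by the two original disjoint arcs.

Otherwise the middle region belongs to an extreme face $f$ of $d$. Since $f$ is a disc, the move cuts it into two distinct faces. The counterclockwise traversals of these faces pass between the two strands in opposite orders at the new corners. So their words are $x\epsilon$ and $\bar\epsilon y$, where $w_f=xy$. The two edges of the bigon glue the new sides of the two boxes together. Apply (P2).

*Parallel R2.* One of the two outer regions belongs to an extreme face $f$ of $d$. This face gains two consecutive corners, with opposite labels. One edge of the bigon is the new edge of $f$. The other joins the two marked points nearest the corresponding vertex of the box. By (P4) we obtain $P(w_f)$ with a disjoint strand running alongside it. This is the corresponding part of $\Phi(d)$.

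*Cyclic R3.* The outer regions have values $0$ and $1$, and the triangle is extreme on both sides of the move. By $(**)$, both triangles are replaced by the same triple crossing.

*Noncyclic R3.* We use the standard factorization into the preceding moves and check that it stays in $\mathcal C$. At exactly one corner $c$ of the triangle, one oriented side arrives and the other leaves. Call the strands through $c$ $\alpha$ and $\beta$, and call the third strand $\gamma$. Keep the height order of these strands throughout.

On the side of $\gamma$ away from $c$, make an R2 move between $\alpha$ and $\beta$. It creates crossings $c'$ and $c''$, with $c'$ nearer to $\gamma$. The arcs of $\alpha$ and $\beta$ between $c$ and $c'$ bound a coherently oriented disc. The strand $\gamma$ cuts this disc into two triangles, exactly one of which is cyclic. It must be the one at $c'$. Move $\gamma$ across $c'$ by a cyclic R3 move, and then cancel $c$ and $c'$ by an R2 move. The result is the required R3 move.

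At every stage $\gamma$ meets both other strands, so the diagram stays cellular. The three strands also remain embedded arcs in the disc of the move. The value of a region there is a fixed constant plus the number of strands having that region on their left. All four possible values already occur in the original noncyclic configuration. So the intermediate diagrams belong to $\mathcal C$. ∎

**Proof of the first assertion of Theorem A.** Both moves are isotopies, relative to the boundary, of tangles without closed components. They keep the shading outside the disc, so they preserve the oriented link.

Conversely, let $D_1,D_2$ be shaded 3-diagrams of the same oriented link. A loop move can create a crossing between any two disjoint arcs bordering a common face. So we may assume that $D_1$ and $D_2$ are cellular.

Perturb each triple crossing of $D_j$ into three double crossings, obtaining a cellular oriented 2-diagram $d_j$. The shading extends to a numbering of $d_j$. The six regions around each new triangle alternate between $0$ and $1$, so the triangle has value $-1$ or $2$. Thus $d_j\in\mathcal C$, and its extreme faces are exactly the new triangles. By $(**)$, $\Phi(d_j)$ is the class of $D_j$.

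By Proposition 4, $d_1$ and $d_2$ are related by Reidemeister moves within $\mathcal C$. By Proposition 8, $\Phi(d_1)=\Phi(d_2)$. ∎

## 5. Every multiplicity

Fix $n\ge3$, and let $m\in\{2,3\}$ have the same parity as $n$. A *mixed diagram* is a diagram whose crossings have multiplicities in $\{m,m+2,\dots,n\}$.

**Splitting.** Draw $k$ strands running from left to right in positions $1,\dots,k$, each at its own constant height. Let $[i,j]$ denote a single crossing of the strands in positions $i,\dots,j$. It sends position $p$ in this range to $i+j-p$. For $m<k\le n$ with $k\equiv n \pmod 2$, the *splitting move* is
$$[1,k]\ \longleftrightarrow\ [1,k-2]\,[2,k-1]\,[3,k]\,[1,3],$$
read from left to right. When $k$ is even, the last factor is replaced by $[1,2][2,3][1,2]$, which induces the same permutation.

For $p\le k-3$, the first three factors act by
$$p\mapsto k-1-p\mapsto p+2\mapsto k+1-p,$$
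and the last factor fixes the result. The first three factors send $k-2,k-1,k$ to $1,2,3$, and the last sends these to $3,2,1$.

So both sides connect the same endpoints by embedded arcs at the same constant heights. They therefore represent the same tangle. The move replaces a $k$-crossing by four crossings if $k$ is odd, and by six if $k$ is even. All of them have smaller multiplicity of the same parity.

**Padding.** A $k$-crossing with $n-k$ even can be made into an $n$-crossing by doubling a strand back, as in [AHP, Section 6]. Precisely, replace the top branch by $n-k+1$ diameters of a tiny disc, in consecutive directions close to that branch. Join successive diameters alternately at one end and at the other, forming a single zigzag. Give them heights that are monotone along the zigzag and above all other branches.

The number of diameters is odd, so the free ends of the zigzag attach to the two ends of the old branch. The zigzag is monotone in height and lies above everything else, so the tangle is unchanged. There are finitely many ways to do this, up to isotopy. A *padding* of a mixed diagram or tangle is the result of padding each crossing.

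**The set $\mathcal M_n$.** Take all moves $A^*\leftrightarrow B^*$, where $A^*$ and $B^*$ are any paddings of $A$ and $B$, and one of the following holds.

1. $A=B$ is a single crossing of a mixed diagram. This move changes the padding.
2. $A\leftrightarrow B$ is a splitting move.
3. $A\leftrightarrow B$ is a loop move or flip if $n$ is odd, or a Reidemeister move if $n$ is even.

**Proof of Theorem B.** This is a finite set of local moves on $n$-diagrams. Padding does not change the number of crossings, so the sizes are as stated. The moves preserve the link. For odd $n$ they preserve its orientation, since the tangles have no closed components and the shading outside the disc is kept.

Conversely, take two $n$-diagrams of the same link, shaded so as to give the same oriented link if $n$ is odd. Repeated splitting turns each into an $m$-diagram. These $m$-diagrams are related by Theorem A if $m=3$, and by Reidemeister's theorem if $m=2$. We obtain a sequence of mixed diagrams joining the two given diagrams.

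Pad every diagram in this sequence. The first and last are unchanged. Consecutive padded diagrams differ by one move of type 2 or 3, together with moves of type 1 at the other crossings. ∎

## 6. Sharpness

**Theorem A.** Flips preserve the number of crossings, so loop moves cannot be omitted.

Let $t(D)$ be the number of crossings of a 3-diagram $D$ at which three different link components meet. We claim that every local move of size at most one preserves $t$.

Suppose that one side of the move contains such a crossing. Its branches lie on three different tangle components, any two of which meet exactly once in the projection. None of them is closed, since a closed curve in a disc meets every other tangle component an even number of times. So they are three arcs with pairwise alternating endpoints. On the other side of the move, the arcs with these endpoints must also meet pairwise. They therefore all pass through its only crossing. This proves the claim.

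Three great circles through the poles, placed at different constant heights, form a diagram of the three-component unlink with $t=2$. Three disjoint circles have $t=0$. All orientations of this unlink are equivalent. Hence moves of size at most one do not suffice, and in particular flips cannot be omitted. (We do not claim that all height variants of the two moves are independent.) ∎

**Theorem C.** The two sides of an R3 move together involve four values. So only R1 and R2 are available when $|I|=3$.

We use a form of the invariant of Fenn and Taylor [FT]. For three oriented component curves $C_1,C_2,C_3$ of a projection, put
$$\mu=\sum_{p\in C_1\cap C_2}\iota(p)\,\nu_3(p).$$
Here $\iota(p)=\pm1$ is the local intersection number, and $\nu_3$ is an Alexander numbering for $C_3$ alone. Since $\sum\iota(p)=0$, the choice of $\nu_3$ does not matter. An R1 or R2 move either leaves all terms unchanged, or creates or deletes two cancelling terms. So it preserves $\mu$.

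Take the four hemispheres centred at the vertices of an inscribed regular tetrahedron. Place their oriented boundary circles at different constant heights. This is a diagram of the four-component unlink, numbered by counting the hemispheres that contain a face. The four centres sum to zero, so the values lie in $\{1,2,3\}$. Any two of the circles meet in antipodal points, which have opposite intersection numbers and lie on opposite sides of any third circle. Thus $\mu=\pm1$ for every triple of components.

The boundaries of four disjoint discs give a diagram of the same oriented link with values in $\{1,2\}$ and $\mu=0$. The two diagrams are therefore not related within $I=\{1,2,3\}$. ∎

## References

[A] C. Adams, *Triple crossing number of knots and links*, J. Knot Theory Ramifications 22 (2013), 1350006.

[AHP] C. Adams, J. Hoste and M. Palmer, *Triple-crossing number and moves on triple-crossing link diagrams*, J. Knot Theory Ramifications 28 (2019); arXiv:1706.09333.

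[FT] R. Fenn and P. Taylor, *Introducing doodles*, in Topology of Low-Dimensional Manifolds, Lecture Notes in Math. 722, Springer, 1979, 37–43.

[J] M. Jabłonowski, *Tabulation of knots up to five triple-crossings and moves between oriented diagrams*, arXiv:2105.10921.

[JT] M. Jabłonowski and Ł. Trojanowski, *Triple-crossing projections, moves on knots and links, and their minimal diagrams*, J. Knot Theory Ramifications 29 (2020); arXiv:1908.11751.

[S] J. Scott, *Grassmannians and cluster algebras*, Proc. London Math. Soc. 92 (2006), 345–380.

[T] D. P. Thurston, *From dominoes to hexagons*, arXiv:math/0405482.
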